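\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed,jheppub}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}

\title{Analytic results for Higgs boson plus jet production with mediators of any colour and of spin up to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Compact one-loop amplitudes for a Higgs boson and four partons are known when the particle in the loop is a colour-triplet scalar or fermion. We extend them to every colour representation and, in the gluon channel, to massive vector bosons. The vector loop requires one new function. We prove that, for any number of gluons and any helicities, this function is a sum of scalar pentagon integrals with coefficients that do not depend on the mediator mass. The coefficients are given in closed form when two gluons have negative helicity, which covers all cases with up to five gluons. We then determine exactly which properties of a set of mediators are fixed by the gluon amplitudes at each multiplicity. At each mass, one jet fixes two combinations of couplings and two jets fix six. Thereafter every even number of jets adds information and every odd number adds none. In particular, there are spectra that leave the 0- and 1-jet amplitudes unchanged at all momenta and are revealed by a second jet.}

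\begin{document}
\maketitle

\section{Introduction}

Gluons couple to the Higgs boson only through a loop, so every coloured particle whose mass depends on the Higgs field takes part in its production at the LHC. The inclusive rate compresses all such mediators into one number. Events with jets carry more information, because a hard gluon probes the loop. They have been proposed as a way to expose top partners, top squarks and higher-dimensional operators whose effects cancel in the inclusive rate~\cite{Grojean,Banfi,Harlander,Buschmann}.

For a quark loop the three-parton amplitudes were found in Refs.~\cite{EHSV,BaurGlover}. The four-parton amplitudes were computed in Ref.~\cite{DelDuca} and brought to compact form in Ref.~\cite{BCDES}. With five gluons a compact result is available for equal helicities~\cite{EllisSeth}, while the full 3-jet process is evaluated numerically~\cite{ThreeJets}. Budge, Campbell, Ellis and Seth~\cite{BCES} obtained all the four-parton amplitudes for a colour-triplet scalar. Applying them to top squarks, they found that a second jet brings no gain over the first. Later analytic work has added a second Higgs boson~\cite{CDE}, or further loops in the heavy-top limit~\cite{TwoLoop}.

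Extensions of the Standard Model also contain colour sextets and octets, and coloured gauge bosons such as leptoquarks and colorons. For a vector boson the inclusive amplitude follows from the $W$ loop in $h\to\gamma\gamma$~\cite{Wloop}, but we know of no analytic results with jets.

In this paper we lift the restrictions of Ref.~\cite{BCES} on colour and spin. We give the four-parton amplitudes for scalars and fermions of any colour, and the four-gluon amplitudes for vectors of any colour. The one new function needed for a vector is reduced to scalar pentagons at every multiplicity. We also determine, for every $n$, which sets of mediators have the same amplitudes with up to $n$ gluons. This shows that the redundancy of the second jet, seen for top squarks, does not hold in general.

The methods build on earlier work. The splitting of a vector loop into scalar, fermion and maximally supersymmetric parts is due to Refs.~\cite{BDK,BernMorgan}, for amplitudes with external gauge bosons. It rests on the second-order formalism~\cite{Morgan}, which Ref.~\cite{BCDES} used to relate the scalar and fermion Higgs amplitudes. We also use the self-dual currents of Refs.~\cite{BG,SD} and the standard reduction to pentagons~\cite{Reduction}, the latter in the form of an interpolation formula of Chung and Yao~\cite{ChungYao}.

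Section~\ref{sec:setup} defines the theories. Section~\ref{sec:calc} derives the vector amplitude and the colour factors, and section~\ref{sec:coeffs} gives the integral coefficients. The information contained in the 0- and 1-jet amplitudes is found in section~\ref{sec:onejet}, and that in two or more jets in section~\ref{sec:twojet}. We conclude in section~\ref{sec:concl}. Appendix~\ref{app:currents} derives the tree-level currents and appendix~\ref{app:large} checks the limit of large mass.

\section{Setup}
\label{sec:setup}

A mediator is a complex field of mass $m$ in an irreducible representation $r$ of $SU(3)$. We write $D_\mu=\partial_\mu+ia_\mu$ with $a_\mu=g_s\,t\cdot\mathcal G_\mu/\sqrt2$, and normalize the generators by
\begin{equation}
\tr_r(t^at^b)=I_r\,\delta^{ab},\qquad t^at^a=2C_r .
\end{equation}
Thus $(I_r,C_r)=(1,\frac43)$, $(5,\frac{10}3)$ and $(6,3)$ for the triplet, sextet and octet. For each spin the Higgs boson shifts $m^2$ to $m^2+\lambda h$:
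\begin{align}
\mathcal L_0&=|D_\mu\phi|^2-(m^2+\lambda h)\,\phi^\dagger\phi ,\nonumber\\
\mathcal L_{1/2}&=\bar\psi\Big(i\slashed D-m-\frac{\lambda h}{2m}\Big)\psi ,\label{eq:lag}\\
\mathcal L_1&=-\tfrac12|D_\mu V_\nu-D_\nu V_\mu|^2+V^{\dagger\mu}[D_\mu,D_\nu]V^\nu+(m^2+\lambda h)\,V_\mu^\dagger V^\mu .\nonumber
\end{align}
A real or Majorana field is included by halving $\lambda$.

The last line describes a massive gauge boson in unitary gauge. In a renormalizable theory the gluon couplings are diagonal in the mass eigenstates, so a loop with gluons and one Higgs vertex cannot use an off-diagonal Higgs coupling. Eq.~(\ref{eq:lag}) therefore covers the one-loop $h+n$ gluon amplitudes of any such theory with CP-even Higgs couplings.

Coloured gauge bosons also couple directly to quarks, in a way that depends on the model. For this reason we consider only external gluons in the vector case. As in Ref.~\cite{BCES}, scalar and fermion mediators are taken to interact with light quarks only through gluons.

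\subsection{Overview}

All momenta are outgoing and $p_h^2=m_h^2$. Our spinor conventions are $s_{kl}=\ang{kl}[lk]$ and
\begin{equation}
\ve^+_\mu(k)=\frac{\langle\eta|\gamma_\mu|k]}{\sqrt2\,\ang{\eta k}},\qquad
\ve^-_\mu(k)=\frac{\langle k|\gamma_\mu|\eta']}{\sqrt2\,[k\eta']} .
\end{equation}
The $n$-gluon amplitude is a sum over non-cyclic permutations,
\begin{equation}
\mathcal M_n=\frac{ig_s^n}{16\pi^2}\Big(\!-\frac\lambda4\Big){\sum}'\,\tr_r(t^{c_1}\cdots t^{c_n})\times
\begin{cases}A_n(1,\dots,n;h)&\text{spin }0,\\ -2H_n(1,\dots,n;h)&\text{spin }\frac12,\\ V_n(1,\dots,n;h)&\text{spin }1.\end{cases}
\label{eq:colourorder}
\end{equation}
With this normalization $A_4$ is the scalar amplitude of Ref.~\cite{BCES}. Likewise $H_4$ is the quark amplitude of Ref.~\cite{BCDES}, where $\lambda=2m^2/v$.

We shall show that
\begin{equation}
V_n=8H_n-\Big(5-\frac{m_h^2}{2m^2}\Big)A_n+W_n ,
\label{eq:main}
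\end{equation}
where $W_n$ vanishes unless there are at least two gluons of each helicity.

The inclusive process provides a first check. Set $\tau=4m^2/m_h^2$ and $f=-\frac12m_h^2\,C_0(p_1,p_2;m)$, with $C_0$ the scalar triangle integral. The scalar and fermion amplitudes are proportional to $F_0=\tau(1-\tau f)$ and $F_{1/2}=-2\tau[1+(1-\tau)f]$. Eq.~(\ref{eq:main}) then gives
\begin{equation}
F_1=-4F_{1/2}-\Big(5-\frac2\tau\Big)F_0=2+3\tau+3\tau(2-\tau)f ,
\end{equation}
which is the known $W$-loop function~\cite{Wloop}.

\section{Calculation of the Higgs + $n$ gluon process}
\label{sec:calc}

We obtain the amplitudes by evaluating the one-loop effective action, at first order in $h$, on the classical gluon field that generates all tree subdiagrams. Define $\Pi_\mu=iD_\mu$ and $\Phi_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$. The classical field satisfies $[\Pi^\mu,\Phi_{\mu\nu}]=0$.

\subsection{Amplitudes for a vector loop}

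Let $\rho=S,L,R,V$ label the scalar, angle-spinor, square-spinor and vector representations of the Lorentz group. For each we define
\begin{equation}
\cK_\rho=\Pi^2-m^2+\Sigma_\rho,\qquad
\Sigma_S=0,\quad \Sigma_L\oplus\Sigma_R=\tfrac12\gamma^\mu\gamma^\nu\Phi_{\mu\nu},\quad (\Sigma_V)^\mu{}_\nu=2\Phi^\mu{}_\nu .
\end{equation}
The identity $[\frac12\gamma^\mu\gamma^\nu\Phi_{\mu\nu},\slashed v]=2\gamma^\mu\Phi_{\mu\nu}v^\nu$ shows that, under $V=L\otimes R$,
\begin{equation}
\Sigma_V=\Sigma_L\otimes1+1\otimes\Sigma_R .
\label{eq:tensor}
\end{equation}

For the three Lagrangians in Eq.~(\ref{eq:lag}), the terms linear in $h$ in $i$ times the effective action are
\begin{equation}
\lambda\Tr[h\,\cK_S^{-1}],\qquad -\frac\lambda2\Tr[h\,\cK_L^{-1}]-\frac\lambda2\Tr[h\,\cK_R^{-1}],\qquad \lambda\Tr[h\,(\cK_V-\Pi\,\Pi)^{-1}] .
\label{eq:actions}
\end{equation}
Here $\Pi\,\Pi$ is the matrix $\Pi^\mu\Pi_\nu$. For the fermion we used $(\slashed\Pi-m)^{-1}=(\slashed\Pi+m)(\slashed\Pi^2-m^2)^{-1}$ and dropped the trace with an odd number of $\gamma$ matrices. Let $T_n^\rho$ be the colour-ordered amplitude generated by $\lambda\Tr[h\,\cK_\rho^{-1}]$, normalized like $A_n$. Then
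\begin{equation}
A_n=T_n^S,\qquad H_n=\tfrac14(T_n^L+T_n^R).
\end{equation}

For the vector, the equation of motion gives $[\Pi^2,\Pi_\mu]=-2\Phi_{\mu\nu}\Pi^\nu$. This implies
\begin{equation}
(\cK_V)^\mu{}_\nu\,\Pi^\nu=\Pi^\mu\cK_S,\qquad \Pi_\mu(\cK_V)^\mu{}_\nu=\cK_S\,\Pi_\nu .
\end{equation}
Using these relations and $\Pi^2=\cK_S+m^2$, direct multiplication verifies that
\begin{equation}
(\cK_V-\Pi\,\Pi)^{-1}=\cK_V^{-1}-\frac1{m^2}\,\Pi\,\cK_S^{-1}\,\Pi .
\end{equation}
The Higgs field is a colourless plane wave, so $\Pi_\mu h\,\Pi^\mu=\frac12\{\Pi^2,h\}-\frac12m_h^2h$. In dimensional regularization the trace is cyclic and $\Tr\,h=0$. Hence
\begin{equation}
\Tr[h\,(\cK_V-\Pi\,\Pi)^{-1}]=\Tr[h\,\cK_V^{-1}]-\Big(1-\frac{m_h^2}{2m^2}\Big)\Tr[h\,\cK_S^{-1}] .
\end{equation}
The $d-4$ extra components of the vector contribute $(d-4)A_n$. This vanishes as $d\to4$, because $A_n$ is finite: a divergence would have to be $h$ times a gauge-invariant gluon operator of dimension at most two. We arrive at Eq.~(\ref{eq:main}), with
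\begin{equation}
W_n=T_n^V-2T_n^L-2T_n^R+4T_n^S .
\label{eq:Wdef}
\end{equation}

\subsection{Feynman rules}

The classical field is a sum over ordered words $I$ of distinct gluons, $a^\mu=\sum_Ia_I^\mu\,t_I\,e^{ip_I\cdot x}$. Here $t_I$ is the product of generators, $p_I$ is the total momentum and powers of $g_s$ are omitted. The coefficients are the Berends--Giele currents~\cite{BG} in the gauge $p_I\cdot a_I=0$, starting from $a_k=\ve_k/\sqrt2$. The field strength has components
\begin{equation}
\Phi_I^{\mu\nu}=p_I^\mu a_I^\nu-p_I^\nu a_I^\mu+\sum_{I=JK}(a_J^\mu a_K^\nu-a_J^\nu a_K^\mu),
\end{equation}
which define traceless matrices $\Sigma_{\rho,I}$. For a single gluon,
\begin{equation}
k^+:\ \ \Sigma_{L,k}=0,\ \ \Sigma_{R,k}=-|k][k|;\qquad\qquad k^-:\ \ \Sigma_{L,k}=|k\rangle\langle k|,\ \ \Sigma_{R,k}=0 .
\label{eq:single}
\end{equation}

A block of gluons $I$, placed between loop momenta $\ell$ and $\ell'=\ell+p_I$, has the vertex
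\begin{equation}
\Gamma_I^\rho=\Gamma_I^S-\Sigma_{\rho,I},\qquad \Gamma_I^S=(\ell+\ell')\cdot a_I-\sum_{I=JK}a_J\cdot a_K .
\end{equation}
Set $q_0=0$, $q_k=p_1+\dots+p_k$ and $\Delta_k=(\ell+q_k)^2-m^2+i0$. Expanding $\cK_\rho^{-1}$ gives
\begin{equation}
T_n^\rho=-4\sum_{\rm cyc}\int\frac{d^d\ell}{i\pi^{d/2}}\sum_{I_1\cdots I_b=1\cdots n}
\frac{\tr_\rho\big[\Gamma^\rho_{I_1}\cdots\Gamma^\rho_{I_b}\big]}{\Delta_0\Delta_{k_1}\cdots\Delta_{k_b}} .
\label{eq:rules}
\end{equation}
The inner sum runs over the divisions of $1\cdots n$ into consecutive blocks, and $k_j$ is the last gluon of $I_j$. The sum over the $n$ cyclic rotations of the labels accounts for the position of the Higgs boson.

For $n=2$ and $\ve_1\cdot p_2=\ve_2\cdot p_1=0$, Eq.~(\ref{eq:rules}) gives $A_2=-(8m^2C_0+4)\,\ve_1\cdot\ve_2$ and $H_2-A_2=2m_h^2C_0\,\ve_1\cdot\ve_2$. These agree with Ref.~\cite{BCES} and confirm the normalization.

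Now insert Eq.~(\ref{eq:rules}) into Eq.~(\ref{eq:Wdef}) and use Eq.~(\ref{eq:tensor}). Each block supplies one of $\Gamma^S$, $-\Sigma_L$ or $-\Sigma_R$. Consider one term, and let $Z_L$ and $Z_R$ be its ordered products of spin matrices. The four traces combine into
\begin{equation}
(\tr Z_L-2\delta_L)(\tr Z_R-2\delta_R),
\end{equation}
where $\delta_{L}$ is one if $Z_{L}$ is the empty product and zero otherwise, and similarly for $\delta_R$. Each bracket vanishes when its product is empty or contains a single matrix. Therefore
\begin{align}
W_n&=-4\sum_{\rm cyc}\int\frac{d^d\ell}{i\pi^{d/2}}\,\frac{N(\ell)}{\Delta_0\Delta_1\cdots\Delta_n},\label{eq:Wint}\\
N&=\sum_{I_1\cdots I_b}\ \sum_{\mathcal L,\mathcal R}
\tr\prod_{I\in\mathcal L}(-\Sigma_{L,I})\ \tr\prod_{I\in\mathcal R}(-\Sigma_{R,I})
\prod_{I\notin\mathcal L\cup\mathcal R}\Gamma^S_I\prod_{k\notin\{0,k_1,\dots,k_b\}}\Delta_k ,\label{eq:N}
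\end{align}
where $\mathcal L$ and $\mathcal R$ are disjoint sets of blocks with at least two members each.

Appendix~\ref{app:currents} shows that $\Sigma_{L,I}=0$ when all gluons in $I$ have positive helicity. The conjugate statement holds for $\Sigma_{R,I}$. So $W_n$ needs two gluons of each helicity, as claimed. In particular $W_2=W_3=0$.

\subsection{Colour factors and squared matrix elements}
\label{sec:colour}

Transposing the operators in $\Tr[h\,\cK_\rho^{-1}]$ replaces $r$ by $\bar r$ and leaves $\rho$ unchanged up to equivalence. The amplitude is thus the same for $r$ and $\bar r$, and each colour factor can be replaced by the average
\begin{equation}
\tfrac12\big[\tr_r(t^{c_1}\cdots t^{c_n})+(-1)^n\,\tr_r(t^{c_n}\cdots t^{c_1})\big].
\label{eq:average}
\end{equation}
The commutation relations turn a product of $n$ generators into symmetrized products of degree $1\le k\le n$, with coefficients that do not depend on $r$. Reversing the order and the signs of the generators multiplies the part of degree $k$ by $(-1)^k$. Only even $k$ survives in Eq.~(\ref{eq:average}). An amplitude with $n$ gluons therefore depends on $r$ only through the polynomials
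\begin{equation}
\tr_rX^k,\qquad X=X^at^a,\qquad k\ \text{even},\quad 2\le k\le n,
\label{eq:even}
\end{equation}
and it depends on them linearly.

For $n\le3$ the amplitude is $I_r$ times the triplet one. The same is true of the $\bar qqggh$ and $\bar qq\bar q'q'h$ amplitudes for scalars and fermions, since at most three gluon lines meet the loop.

With four gluons we also need the symmetrized trace of degree four. $SU(3)$ has no independent quartic invariant~\cite{Okubo}, so this trace is $\kappa_r\Theta^{abcd}$, where
\begin{equation}
\Theta^{abcd}=\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}.
\end{equation}
Contracting with $\delta^{ab}\delta^{cd}$ and using $t^bt^at^b=(2C_r-3)t^a$ gives $80\kappa_r=8I_r(2C_r-1)$. Hence $\kappa_r-I_r\kappa_{\mathbf 3}=\frac15I_r(C_r-\frac43)$.

Let $B^x$ stand for $-\lambda/4$ times $A_4^x$, $-2H_4^x$ or $V_4^x$, for the orderings $x=1234,\,1342,\,1423$. Summing over mediators, define
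\begin{equation}
M^x=\sum I_rB^x,\qquad Z=\frac25\sum I_r\Big(C_r-\frac43\Big)\big(B^{1234}+B^{1342}+B^{1423}\big).
\end{equation}
The complete four-gluon amplitude is then
\begin{equation}
\mathcal M_4=\frac{ig_s^4}{16\pi^2}\Big\{\sum_{x=ijkl}\big[\tr_{\mathbf 3}(t^{c_i}t^{c_j}t^{c_k}t^{c_l})+\tr_{\mathbf 3}(t^{c_l}t^{c_k}t^{c_j}t^{c_i})\big]M^x+\Theta^{c_1c_2c_3c_4}Z\Big\}.
\label{eq:M4}
\end{equation}
The square of $\Theta$ is $240$, and its contraction with each bracket is $80$. Combining this with the triplet colour sum of Ref.~\cite{BCES}, and writing $\bar M=\sum_xM^x$, we find
\begin{equation}
\sum_{\rm colours}|\mathcal M_4|^2=\Big(\frac{g_s^4}{16\pi^2}\Big)^2\Big\{144\sum_x|M^x|^2-\frac{64}3|\bar M|^2+160\,\mathrm{Re}(Z^*\bar M)+240\,|Z|^2\Big\}.
\end{equation}

\section{Integral coefficients for a vector loop}
\label{sec:coeffs}

We denote the scalar box and pentagon integrals by $D_0$ and $E_0$, with
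\begin{equation}
E_0(p_1,p_2,p_3,p_4;m)=\int\frac{d^4\ell}{i\pi^2}\,\frac1{\Delta_0\Delta_1\Delta_2\Delta_3\Delta_4}.
\end{equation}

\subsection{Coefficients for four gluons}

For $n=4$ each block in Eq.~(\ref{eq:N}) is a single gluon and supplies a spin matrix. Let $i,j$ be the gluons of negative helicity and $k,l$ those of positive helicity, in any positions. Eq.~(\ref{eq:single}) gives $N=\ang{ij}^2[kl]^2$, so that
\begin{equation}
W_4=-4\,\ang{ij}^2[kl]^2\,\Big\{E_0(p_1,p_2,p_3,p_4;m)+3\text{ cyclic permutations}\Big\}.
\label{eq:W4}
\end{equation}
The spinor factor is the familiar $t_8F^4$ structure~\cite{GSB}. For the other helicities $W_4=0$. Eqs.~(\ref{eq:main}) and~(\ref{eq:W4}), together with the published $A_4$ and $H_4$, give every four-gluon amplitude.

The result is easily put in the basis of Refs.~\cite{BCDES,BCES}. There the box and triangle coefficients are $d,c$ for the fermion and $\tilde d,\tilde c$ for the scalar. The bubble coefficients $\tilde b$ and the rational term $\tilde r$ are common to the two. With $\xi=m_h^2/(2m^2)$, the vector coefficients are
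\begin{align}
d^V&=8d-(5-\xi)\,\tilde d-4\ang{ij}^2[kl]^2\,\mathcal C, & b^V&=(3+\xi)\,\tilde b,\nonumber\\
c^V&=8c-(5-\xi)\,\tilde c, & r^V&=(3+\xi)\,\tilde r .
\end{align}
The term in $\mathcal C$ is present only for two gluons of each helicity. It is built from the pentagon-to-box reduction coefficients in Eqs.~(2.12)--(2.14) of Ref.~\cite{BCDES}. Table~\ref{tab:C} lists the cases needed.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Box&$d_{1\times2\times34}$&$d_{1\times23\times4}$&$d_{4\times3\times21}$&$d_{1\times2\times3}$\\ \hline
$\mathcal C$&$\mathcal C^{(4)}_{1\times2\times3\times4}$&$\mathcal C^{(3)}_{1\times2\times3\times4}$&$\mathcal C^{(2)}_{1\times2\times3\times4}$&$\mathcal C^{(5)}_{1\times2\times3\times4}+\mathcal C^{(1)}_{4\times1\times2\times3}$\\ \hline
\end{tabular}
\caption{Reduction coefficients entering the vector box coefficients. The remaining boxes follow by cyclic permutation.}
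\label{tab:C}
\end{table}

As an example, the all-plus results of Refs.~\cite{EllisSeth,BCES} combine into
\begin{align}
V_4(1^+,2^+,3^+,4^+;h)&=\frac1{\ang{12}\ang{23}\ang{34}\ang{41}}\sum_{\rm cyc}\Big\{\Big(6+\frac{m_h^2}{m^2}\Big)(s_{12}+s_{13}+s_{14})\nonumber\\
&\quad+6(2m^2-m_h^2)\Big[-m^2[12]\ang{23}[34]\ang{41}\,E_0(p_1,p_2,p_3,p_4;m)\nonumber\\
&\qquad+\tfrac12\big((s_{12}+s_{13})(s_{24}+s_{34})-s_{14}s_{23}\big)D_0(p_1,p_{23},p_4;m)\nonumber\\
&\qquad+\tfrac12s_{12}s_{23}\,D_0(p_1,p_2,p_3;m)+(s_{12}+s_{13}+s_{14})\,C_0(p_1,p_{234};m)\Big]\Big\}.
\end{align}

\subsection{Coefficients for any number of gluons}

Only pentagons appear in $W_n$, whatever the multiplicity and helicities. For each subset $\Lambda=\{k_0<\dots<k_4\}$ of $\{0,\dots,n\}$, let $\ell_\Lambda$ be the four-vector for which $(\ell_\Lambda+q_k)^2$ takes the same value for all $k\in\Lambda$. It is the solution of four linear equations. Then, for generic momenta,
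\begin{equation}
W_n=-4\sum_{\rm cyc}\sum_\Lambda\left.\frac{N}{\prod_{k\notin\Lambda}\Delta_k}\right|_\Lambda
E_0(q_{k_1}-q_{k_0},\,q_{k_2}-q_{k_1},\,q_{k_3}-q_{k_2},\,q_{k_4}-q_{k_3};m).
\label{eq:pentagons}
\end{equation}
The bar means that we substitute $\ell\to\ell_\Lambda$ in the vertices and
\begin{equation}
\Delta_k\to(\ell_\Lambda+q_k)^2-(\ell_\Lambda+q_{k_0})^2
\end{equation}
everywhere. The coefficients are rational in the spinors and do not contain $m$.

To prove this, introduce six coordinates $y=(y_0,y^\mu,y_5)$. They take the values $(1,\ell^\mu,\ell^2-m^2)$, where $\ell^\mu$ is the four-dimensional part of the loop momentum and $\ell^2$ is its $d$-dimensional square. Each vertex $\Gamma^S_I$ is a linear form in $y$, and so is
\begin{equation}
\Delta_k=y_5+2\,y\cdot q_k+y_0\,q_k^2 .
\end{equation}
A term in Eq.~(\ref{eq:N}) with $b$ blocks has at most $b-4$ vertices $\Gamma^S$ and exactly $n-b$ factors $\Delta_k$. After inserting powers of $y_0$, $N$ becomes a homogeneous polynomial of degree $n-4$ in $y$, independent of $m$.

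We next show that the forms $\Delta_k$ are in general position. This requires two conditions: any five have a unique common zero $y_\Lambda$ with $y_0=1$, and no sixth vanishes there. Each condition is the non-vanishing of a determinant that is a homogeneous polynomial in the gluon momenta. It is enough to find one configuration where that determinant is non-zero.

Consecutive chosen points $q_k$ differ by sums over disjoint sets of gluons. We may set all but one momentum in each set to zero, which reduces the problem to the points $q_0,\dots,q_5$. The first condition holds when $p_1,\dots,p_4$ are linearly independent. At the common zero of $\Delta_0,\dots,\Delta_4$ we have $\Delta_5=2p_5\cdot(\ell_\Lambda+q_4)$. This vanishes for all light-like $p_5$ only if $\ell_\Lambda=-q_4$, which would force $q_4^2=0$. So the second condition also holds generically. By homogeneity, fixing $m_h\neq0$ imposes no restriction.

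The argument of Ref.~\cite{ChungYao} now applies. The product $\prod_{k\notin\Lambda}\Delta_k$ is non-zero at $y_\Lambda$ and zero at every other $y_{\Lambda'}$, so these products are linearly independent. There are $\binom{n+1}5$ of them, which is the dimension of the space of homogeneous polynomials of degree $n-4$ in six variables. They form a basis, and evaluation at the points $y_\Lambda$ gives
\begin{equation}
N(y)=\sum_\Lambda N(y_\Lambda)\prod_{k\notin\Lambda}\frac{\Delta_k(y)}{\Delta_k(y_\Lambda)} .
\end{equation}
Inserting this in Eq.~(\ref{eq:Wint}) proves Eq.~(\ref{eq:pentagons}). The pentagons are finite, so we may set $d=4$.

\subsection{Coefficients for two gluons of negative helicity}

When only gluons $i$ and $j$ have negative helicity, the sums in Eq.~(\ref{eq:N}) can be carried out. Fix one generic reference spinor $\eta$ for all cyclic rotations, and define
\begin{equation}
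|u_k]=(\slashed\ell+\slashed q_k)|\eta\rangle,\qquad \zeta_k=\frac{\ang{k+1,k}}{\ang{k\eta}\ang{k+1,\eta}} .
\end{equation}
We need the following block matrices, of sizes $2\times5$, $5\times2$, $1\times4$ and $4\times1$:
\begin{equation}
\alpha_R(u)=\big(\,|u][u|\ ,\ -2|u]\ ,\ 1\,\big),\quad
\omega_R(u)=\begin{pmatrix}1\\ {[u|}\\ |u][u|\end{pmatrix},\quad
\alpha_S(u)=\big(\,0\ ,\ [u|\ ,\ 1\,\big),\quad
\omega_S(u)=\begin{pmatrix}1\\ |u]\\ 0\end{pmatrix}.
\end{equation}
Let $J$ be the square matrix with the same block structure whose $(3,1)$ block is the identity and whose other blocks vanish. Put $J_k=J$ for $k=i,j$ and $J_k=1$ otherwise. The numerator to be used in Eq.~(\ref{eq:pentagons}) is
\begin{align}
N&=\frac{(-1)^{n-1}\ang{ij}^2\ang{i\eta}^2\ang{j\eta}^2}{\ang{\eta1}\ang{12}\cdots\ang{n-1,n}\ang{n\eta}}\,\big(N_R-2N_S\big),\label{eq:MHV}\\
N_\rho&=\tr\Big[\alpha_\rho(u_0)\,J_1\prod_{k=1}^{n-1}\Big\{\big(\Delta_k+\zeta_k\,\omega_\rho(u_k)\,\alpha_\rho(u_k)\big)J_{k+1}\Big\}\,\omega_\rho(u_n)\Big],\label{eq:Nrho}
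\end{align}
with the factors ordered from left to right. Similar matrix products occur in the all-plus tree amplitudes of massive particles~\cite{FRT}.

For the derivation, rescale the spinors so that $\ang{k\eta}=1$. For a block $I=r\cdots s$ define $\psi_I=(\zeta_r\cdots\zeta_{s-1})^{-1}$. Appendix~\ref{app:currents} shows that a block of positive helicities, between spinors $u$ and $u'$, has
\begin{equation}
\Gamma^S_I=\psi_I\,[uu'],\qquad \Gamma_I^R=\psi_I\big(|u][u|-2|u][u'|+|u'][u'|\big).
\label{eq:plusvertices}
\end{equation}
It also shows that a block whose only negative-helicity gluon is $j$ has
\begin{equation}
\Sigma_{L,I}=\psi_I\,|j\rangle\langle j| .
\label{eq:minusblock}
\end{equation}

In Eq.~(\ref{eq:N}) the set $\mathcal L$ must consist of two distinct blocks $I$ and $I'$, containing $i$ and $j$. Their trace is $-\psi_I\psi_{I'}\ang{ij}^2$. The sum over $\mathcal R$ equals $\tr\prod\Gamma^R-2\prod\Gamma^S$, taken over the other blocks, because the terms with fewer than two spin matrices cancel in this difference. The product of all the factors $\psi$ is $\psi_{1\cdots n}$ times one $\zeta_k$ for each boundary between blocks.

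Expanding the product in Eq.~(\ref{eq:Nrho}) generates the same sum. The choice of $\Delta_k$ continues a block, and the choice of $\zeta_k\,\omega\alpha$ ends one and starts the next. A block containing neither $i$ nor $j$ gives $\alpha_\rho(u)\omega_\rho(u')=\Gamma_I^\rho/\psi_I$. A block containing one of them gives $\alpha_\rho(u)J\omega_\rho(u')=1$. A block containing both gives zero, since $J^2=0$. Therefore
\begin{equation}
N=-\ang{ij}^2\,\psi_{1\cdots n}\,(N_R-2N_S).
\end{equation}
Undoing the rescaling supplies a factor $\ang{k\eta}^{-2h_k}$ for a gluon of helicity $h_k$, and gives Eq.~(\ref{eq:MHV}).

Every non-zero $W_5$ is of this type or is its parity conjugate. Let $a<b<c$ be the positive-helicity gluons and take $\ang{k\eta}=1$. The numerator reduces to
\begin{equation}
N=\ang{ij}^2\Big\{[u_aa][bc]^2+[u_bb][ac]^2+[u_cc][ab]^2-[ab][bc][ca]+\sum_{k=1}^4\frac{\Delta_k\,\chi_k}{\ang{k+1,k}}\Big\}.
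\end{equation}
Here $\chi_k=0$ if $\{k,k+1\}=\{i,j\}$. Otherwise, merging gluons $k$ and $k+1$ leaves two blocks of positive helicity, and $\chi_k=[ww']^2$, where $w$ and $w'$ are the sums of the square spinors in those blocks.

\section{Inclusive and 1-jet amplitudes}
\label{sec:onejet}

We now ask what the amplitudes reveal about the mediators. By a spectrum we mean a finite set of mediators with real couplings and masses $m>m_h/2$. An amplitude is said to vanish if it does so for all helicities, colours and physical momenta, at the fixed value of $m_h$.

The amplitudes are linear in the couplings. Two spectra thus have equal amplitudes exactly when their union, with the couplings of one reversed in sign, has vanishing amplitudes. It is enough to classify the spectra whose amplitudes vanish.

For each spin $\sigma$ and mass $m$, define the colour moments
\begin{equation}
\mu_k^\sigma(m;X)=\sum_{\text{spin }\sigma,\ \text{mass }m}\lambda\,\tr_rX^k .
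\end{equation}
By Eq.~(\ref{eq:even}), only those with even $k\le n$ enter an $n$-gluon amplitude. By Eqs.~(\ref{eq:colourorder}) and~(\ref{eq:main}), any colour-weighted sums $\mu^\sigma$ of the couplings multiply $A_n$, $H_n$ and $W_n$ in the combinations
\begin{equation}
c_A=\mu^0-\Big(5-\frac{m_h^2}{2m^2}\Big)\mu^1,\qquad c_H=8\mu^1-2\mu^{1/2},\qquad c_W=\mu^1 .
\label{eq:c}
\end{equation}

The inclusive amplitude is a single number. With one jet the result is as follows. \emph{The amplitudes with two and three gluons vanish if and only if, at every mass,}
\begin{equation}
\mu_2^{1/2}=4\,\mu_2^1,\qquad \mu_2^0=\Big(5-\frac{m_h^2}{2m^2}\Big)\mu_2^1 .
\label{eq:onejet}
\end{equation}
These conditions say that $c_A=c_H=0$. They are sufficient because $W_2=W_3=0$.

\subsection{The lowest threshold}
\label{sec:threshold}

Necessity, here and in section~\ref{sec:twojet}, follows from unitarity. Suppose that the conditions to be proved fail, and let $m$ be the smallest mass at which they do. The lighter mediators then contribute nothing.

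Take gluons 1 and 2 to be incoming, with positive helicity in the all-outgoing convention. Set $Q=-p_1-p_2$ and $s=Q^2$. Let $s$ approach $4m^2$ from above, keeping the energies of the outgoing gluons away from zero. All other invariants are then below $4m^2$. The absorptive part of the amplitude is just the $s$-channel cut~\cite{Cutkosky} of the loops of mass $m$, and it must vanish if the amplitudes do.

The cut momenta are
\begin{equation}
\ell=\tfrac12Q+\kappa,\qquad \ell'=-\tfrac12Q+\kappa,\qquad \kappa\cdot Q=0,\qquad |\vec\kappa|=\tfrac12\beta\sqrt s,
\end{equation}
with $\beta=\sqrt{1-4m^2/s}$. The cut of $T^\rho$ is the phase-space integral of $\tr_\rho[P_\rho U_\rho]$. The tree $P_\rho$ contains gluons 1 and 2, and the tree $U_\rho$ contains the other particles. Both are gauge invariant.

\subsection{Three gluons}

Consider the colour-ordered amplitude with helicities $(1^+,2^+,3^-)$. The scalar tree is~\cite{BernMorgan2}
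\begin{equation}
P_S=-\frac{m^2\,[12]}{\ang{12}\,2\ell\cdot p_1},
\end{equation}
and $P_L=P_S$ because $\Sigma_L$ vanishes for positive helicities. Eq.~(\ref{eq:plusvertices}) gives $\Gamma^R_I|u']=\Gamma^S_I|u]$, and hence $P_R\,\slashed\ell'|\eta\rangle=P_S\,\slashed\ell|\eta\rangle$. Since the trees do not depend on $\eta$, it follows that $P_R=P_S\,\slashed\ell\slashed\ell'/m^2$.

On the other side of the cut, $U_R=U_S$ and $U_L-U_S$ is traceless. Using $2\ell\cdot\ell'=2m^2-s$, we obtain
\begin{equation}
{\rm Cut}\,(c_AA_3+c_HH_3)=\Big[c_A+c_H\Big(1-\frac s{4m^2}\Big)\Big]\,{\rm Cut}\,A_3 .
\label{eq:cut3}
\end{equation}

It remains to check that ${\rm Cut}\,A_3$ is not zero. With $\ve_3\cdot Q=0$,
\begin{equation}
U_S=-2\sqrt2\,\frac{\ve_3\cdot\kappa}{Q\cdot p_3}+O(\beta^3),\qquad P_S\propto1-\frac{2\,\kappa\cdot p_1}{Q\cdot p_1}+O(\beta^2).
\end{equation}
The angular average of the product is a non-zero multiple of $\beta^2\,\ve_3\cdot p_1$, up to higher powers of $\beta$. It does not vanish unless gluon 3 lies along the beam. The bracket in Eq.~(\ref{eq:cut3}) must therefore vanish on an interval of $s$. This gives $c_A=c_H=0$, contrary to the choice of $m$, and proves Eq.~(\ref{eq:onejet}).

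\section{Results for two or more jets}
\label{sec:twojet}

From two jets onwards the three spins are fully separated. \emph{For $n\ge4$, the amplitudes with at most $n$ gluons vanish if and only if}
\begin{equation}
\mu_k^\sigma(m;X)=0\quad\text{for all }\sigma,\ m,\ X\text{ and all even }k\text{ with }2\le k\le n .
\label{eq:general}
\end{equation}
Sufficiency is Eq.~(\ref{eq:even}).

For necessity we apply section~\ref{sec:threshold} to the amplitude with an even number $k$ of gluons, $4\le k\le n$. Give gluons 1 and 2 the same colour matrix $Y$, and all the other gluons the same colour matrix $X$. No commutators then occur within either tree. The trees are abelian and the colour factor of the cut is $\tr_r(Y^2X^{k-2})$.

We choose all polarization vectors orthogonal to $Q$. The cut is $\beta$ times a function that is continuous at threshold, so it is enough to evaluate the trees at $\kappa=0$.

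\subsection{Four gluons}

At threshold a one-gluon vertex $\Gamma^S$ next to a cut line vanishes. The tree $P_\rho$ therefore consists of two terms. The first is the two-gluon vertex $-\ve_1\cdot\ve_2=-[12]^2/s$. The second is $\{\Sigma_{\rho,1},\Sigma_{\rho,2}\}$ divided by the denominator $-s/2$. The Schouten identity gives $\{|1][1|,|2][2|\}=-[12]^2$, so that
\begin{equation}
P_S=P_L=-\frac{[12]^2}s,\qquad P_R=P_V=+\frac{[12]^2}s ,
\end{equation}
each multiplied by the unit matrix.

Every propagator in $U_\rho$ separates some set $G$ of gluons from the Higgs boson. Its denominator is $-\Omega_G$, where $\Omega_G=p_G\cdot(Q-p_G)>0$. For $k=4$ only the two-gluon vertex contributes to $U_S$, and it can lie on either side of the Higgs vertex:
\begin{equation}
U_S=\frac{2\,\ve_3\cdot\ve_4}{\Omega_{34}} .
\end{equation}
For generic momenta this is non-zero for every choice of helicities.

Terms with one spin matrix are traceless. Terms with two arise from the six orderings of $3$, $4$ and $h$, and they give
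\begin{equation}
\tr\,U_\rho=U_S\dim\rho+\Xi\,\tr(\Sigma_{\rho,3}\Sigma_{\rho,4}),\qquad
\Xi=\frac{2(\Omega_3+\Omega_4+\Omega_{34})}{\Omega_3\Omega_4\Omega_{34}}>0 .
\end{equation}
Eqs.~(\ref{eq:tensor}) and~(\ref{eq:single}) now yield Table~\ref{tab:cuts}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Helicities of $3,4$&$A_4$&$H_4$&$W_4$\\ \hline
$+\,-$&$U_S$&$0$&$0$\\
$+\,+$&$U_S$&$\frac14[34]^2\,\Xi$&$0$\\
$-\,-$&$U_S$&$-\frac14\ang{34}^2\,\Xi$&$4\ang{34}^2\,\Xi$\\ \hline
\end{tabular}
\caption{The $s$-channel cuts at threshold, with a common non-zero factor removed.}
\label{tab:cuts}
\end{table}

The table is triangular with non-zero diagonal entries. The cut therefore vanishes for all helicities only if $c_A=c_H=c_W=0$. By Eq.~(\ref{eq:c}) this means
\begin{equation}
\sum_{\text{spin }\sigma,\ \text{mass }m}\lambda\,\tr_r(Y^2X^2)=0\qquad\text{for each }\sigma .
\label{eq:YYXX}
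\end{equation}
Taking $Y=X$ gives $\mu_4^\sigma=0$, so the weighted sum of the symmetrized traces of degree four vanishes. Now $\tr_r(Y^2X^2)$ equals the symmetrized trace minus $\frac16\tr_r([X,Y]^2)$. Taking $[X,Y]\neq0$ in Eq.~(\ref{eq:YYXX}) then gives $\mu_2^\sigma=0$ as well.

\subsection{More gluons}

For $k>4$ we first go to threshold, and then let two outgoing gluons $e$ and $f$ have momenta of order $\delta\to0$. The only small denominators are those with $G\subseteq\{e,f\}$, and each is of order $\delta$.

Consider the vertex adjacent to such a propagator on the side away from the Higgs boson. If it contains one gluon it is of order $\delta$, because the polarization vectors are orthogonal to $Q$ and the spin matrix is linear in the soft momentum. Only the two-gluon vertex is unsuppressed. It can lie at either end of the tree, so that
\begin{equation}
U_\rho^{(k)}=\frac{2\,\ve_e\cdot\ve_f}{\Omega_{ef}}\,U_\rho^{(k-2)}+O(\delta^0).
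\end{equation}

The prefactor is of order $1/\delta$ and does not depend on $\rho$. Any linear relation among the threshold cuts of $A_k$, $H_k$ and $W_k$ thus implies the same relation for $k-2$ gluons, and eventually for four. Table~\ref{tab:cuts} again forces $c_A=c_H=c_W=0$. With $Y=X$ this gives $\mu_k^\sigma=0$.

All the moments in Eq.~(\ref{eq:general}) therefore vanish at mass $m$. This contradicts the choice of $m$ and completes the proof.

\subsection{Discussion}

At each mass the three-gluon amplitudes fix the two combinations $c_A$ and $c_H$. The four-gluon amplitudes fix six numbers, namely $\sum\lambda I_r$ and $\sum\lambda I_rC_r$ for each of the three spins. Eq.~(\ref{eq:general}) is the same for $n=2p$ and $n=2p+1$. Two spectra that agree up to two jets thus also agree for three jets, and similarly at every higher odd multiplicity.

Every even multiplicity does add information. For $p\ge2$, take mediators of one spin and mass in the non-singlet components of $(\mathbf 3+\bar{\mathbf 3}-6\cdot\mathbf 1)^{\otimes p}$, with couplings proportional to their signed multiplicities. The character of this combination at $e^{iX}$ is $(-\tr_{\mathbf 3}X^2)^p+O(X^{2p+2})$. The first non-zero moment is $\mu_{2p}$, so the spectrum first appears with $2p$ gluons.

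For top squarks all the mediators are triplets and there are no vectors. Eq.~(\ref{eq:onejet}) then implies that every moment vanishes, so a second jet cannot distinguish spectra that the first does not. This is in line with the numerical findings of Ref.~\cite{BCES}. Two examples show how the situation changes for other mediators.

\begin{itemize}
\item Take a triplet scalar with coupling $6\lambda$ and a complex octet scalar of the same mass with coupling $-\lambda$. All 0- and 1-jet amplitudes vanish, including those with quarks. The four-gluon amplitude is Eq.~(\ref{eq:M4}) with $M^x=0$ and $Z=\lambda\,(A_4^{1234}+A_4^{1342}+A_4^{1423})$.
\item Take a triplet vector, Dirac fermion and scalar of equal mass, with couplings in the ratio $1:4:5-m_h^2/(2m^2)$. The two- and three-gluon amplitudes vanish. The four-gluon amplitude consists of the four pentagons in Eq.~(\ref{eq:W4}).
\end{itemize}

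Such spectra also change the differential 2-jet rate. Add one to the Standard Model, with all its couplings scaled by a real number $x$. The squared matrix element changes by $2x\,{\rm Re}(\mathcal M_{\rm SM}^*\mathcal M_4)+x^2|\mathcal M_4|^2$. Since $\mathcal M_4\ne0$, this change can vanish throughout phase space for at most one non-zero value of $x$.

These are exact statements about leading-order amplitudes. They do not measure the sensitivity of an experiment. The pentagon term falls as $m^{-6}$ for heavy mediators, and the statistical limitations described in Ref.~\cite{BCES} still apply.

\section{Conclusions}
\label{sec:concl}

We have extended the analytic Higgs plus four-parton amplitudes to mediators of any colour and, for external gluons, to spin one. The vector loop is a fixed combination of the scalar and fermion loops plus a sum of pentagons. This holds at every multiplicity, with the pentagon coefficients given by Eq.~(\ref{eq:pentagons}) and, for two negative helicities, by the closed formula~(\ref{eq:MHV}).

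Eqs.~(\ref{eq:onejet}) and~(\ref{eq:general}) state exactly what each additional jet can reveal about the loop. The second jet is the first at which vectors can be separated from scalars and fermions in the gluon amplitudes. It is also the first that is sensitive to the colour representation beyond its index.

We have not treated CP-odd Higgs couplings or the model-dependent quark channels for vector mediators. For five or more gluons, the scalar and fermion terms in Eq.~(\ref{eq:main}) have been left in the form of Eq.~(\ref{eq:rules}). All derivations here are analytic, and no numerical evaluation has been performed.

\appendix

\section{Currents with at most one negative helicity}
\label{app:currents}

The results in this appendix are those of Refs.~\cite{BG,SD}, rederived in our conventions. With $\ang{k\eta}=1$ there are numbers $z_k$ such that $\ang{kl}=z_l-z_k$, and then $\zeta_k=z_k-z_{k+1}$. Define
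\begin{equation}
|w_I]=\slashed p_I|\eta\rangle=\sum_{k\in I}|k] .
\end{equation}
If $I=JK$ is divided after gluon $k$, then $\psi_J\psi_K=\zeta_k\psi_I$.

For a word of positive helicities, consider
\begin{equation}
\slashed a_I=-\psi_I\big(|\eta\rangle[w_I|+|w_I]\langle\eta|\big).
\label{eq:aplus}
\end{equation}
For one gluon this is $\slashed\ve^+/\sqrt2$. It satisfies $p_I\cdot a_I=0$ and $a_J\cdot a_K=0$, so that
\begin{equation}
\Sigma_{L,I}\oplus\Sigma_{R,I}=\slashed p_I\slashed a_I+\sum_{I=JK}\slashed a_J\slashed a_K .
\end{equation}
The two blocks are
\begin{equation}
\Sigma_{R,I}=-\psi_I\,|w_I][w_I|,\qquad
\Sigma_{L,I}=\psi_I\,|\eta\rangle\langle\eta|\Big(-p_I^2+\sum_k\zeta_k\,[w_{\le k}\,w_{>k}]\Big).
\end{equation}
The sum over $k$ telescopes to $\sum_{k<l}(z_k-z_l)[kl]=p_I^2$, so $\Sigma_{L,I}=0$. The field is self-dual and therefore solves the Yang--Mills equations. In the gauge $p_I\cdot a_I=0$ these equations determine each current from shorter ones, so Eq.~(\ref{eq:aplus}) is the Berends--Giele current.

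Since $|u']=|u]+|w_I]$, the vertices are
\begin{equation}
\Gamma_I^S=2\ell\cdot a_I=\psi_I[uu'],\qquad \Gamma_I^R=\psi_I\big([uu']+|w_I][w_I|\big).
\end{equation}
The Schouten identity $[uu']\,1=|u'][u|-|u][u'|$ turns these into Eq.~(\ref{eq:plusvertices}).

Now let $I$ contain one gluon $j$ of negative helicity. The Yang--Mills equations and the Bianchi identity give $\gamma^\mu[\Pi_\mu,\Sigma_L]=0$, that is,
\begin{equation}
\slashed p_I\,\Sigma_{L,I}=\sum_{I=JK}\big(\slashed a_K\Sigma_{L,J}-\slashed a_J\Sigma_{L,K}\big).
\end{equation}
In each non-zero term the factor $\Sigma_L$ contains $j$, so the current is given by Eq.~(\ref{eq:aplus}) and satisfies $\slashed a_J|j\rangle=\psi_J|w_J]$. Assume Eq.~(\ref{eq:minusblock}) for shorter words. The right-hand side is then
\begin{equation}
\psi_I\Big(\sum_{k\ge j}\zeta_k\,|w_{>k}]-\sum_{k<j}\zeta_k\,|w_{\le k}]\Big)\langle j|
=\psi_I\sum_{l\in I}(z_j-z_l)\,|l]\langle j|=\psi_I\,\slashed p_I|j\rangle\langle j| .
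\end{equation}
For two or more gluons with generic momenta $\slashed p_I$ is invertible. Eq.~(\ref{eq:minusblock}) follows by induction from Eq.~(\ref{eq:single}).

\section{Large mass limit}
\label{app:large}

For $m\to\infty$ one has $A_n\to-\frac12H_n$~\cite{BCES}. Eq.~(\ref{eq:main}) then gives $V_n\to-21A_n$, in agreement with $F_1\to7$ and $F_0\to-\frac13$. Since $E_0\to-1/(12m^6)$, the new term behaves as
\begin{equation}
W_4\to\frac{4}{3m^6}\,\ang{ij}^2[kl]^2 .
\end{equation}

This limit provides an independent check of the sign and size of Eq.~(\ref{eq:W4}). Replace the gluons by photons, so that $g_st/\sqrt2\to e$, and sum the six orderings. The resulting amplitude is $-8i\alpha^2\lambda\ang{ij}^2[kl]^2/m^6$. The same amplitude is generated by shifting $m^2\to m^2+\lambda h$ in
\begin{equation}
\mathcal L=\frac{\alpha^2}{4m^4}\Big[(F_{\mu\nu}F^{\mu\nu})^2+(F_{\mu\nu}\tilde F^{\mu\nu})^2\Big].
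\label{eq:EH}
\end{equation}

By Eq.~(\ref{eq:main}) at $m_h=0$, this Lagrangian should equal the Euler--Heisenberg Lagrangian of one vector, four Dirac fermions and five scalars. In units of $\alpha^2/(1440\,m^4)$, the known coefficients of the two operators are $(261,243)$ for a vector, $(16,28)$ for a fermion and $(7,1)$ for a scalar~\cite{EH}. The weighted sum is $(360,360)$, which reproduces Eq.~(\ref{eq:EH}).

\end{document}
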